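\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{A short proof of small cap decoupling for the moment curve in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the sharp small cap decoupling theorem of Guth and Maldague for the moment curve in $\R^3$ directly from $\ell^2$ decoupling for the parabola. The proof needs no small cap or wave envelope estimate for the cone, no wave packet decomposition, and no pruning.
\end{abstract}

\maketitle

\section{Introduction}

We give a short high/low proof of small cap decoupling for the curve $\Gamma(t)=(t,t^2,t^3)$, $0\le t\le 1$. The problem comes from the following estimate for exponential sums, in which $e(t)=e^{2\pi it}$.

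\begin{theorem}\label{sums}
Let $0\le\sigma\le\frac52$ and $s\ge1$. If $H$ is an interval of length $N^{-\sigma}$ and $|a_k|\le1$, then
\[
\int_{[0,1]^2\times H}\Big|\sum_{k=1}^Na_ke(kx_1+k^2x_2+k^3x_3)\Big|^{2s}dx\le C_{\e,s,\sigma}N^\e\big(N^{s-\sigma}+N^{2s-6}\big).
\]
\end{theorem}

The two terms reflect square root cancellation and constructive interference near the origin. At $\sigma=0$ this is the cubic Vinogradov mean value theorem of Wooley \cite{Wo} (see also \cite{BDG}), and $\sigma=2$ goes back to Bombieri and Iwaniec \cite{BI} (see also \cite{Bo}). Demeter, Guth, and Wang \cite{DGW} conjectured the bound for $\sigma\le2$ and $a_k=1$, and proved it for $\sigma\le\frac32$. Guth and Maldague \cite{GM} reached $\sigma\le2$, and Maldague and Oh \cite{MO} treated larger $\sigma$.

Behind Theorem \ref{sums} is a decoupling inequality. Write $\xi=(\xi',\xi_3)$ and $q(\xi')=3\xi_1\xi_2-2\xi_1^3$. For $R\ge1$, set
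\[
\mathcal M^3(R^\beta,R)=\{\xi\in\R^3:\ 0\le\xi_1\le1,\ |\xi_2-\xi_1^2|\le R^{-2\beta},\ |\xi_3-q(\xi')|\le R^{-1}\}.
\]
The small caps $\gamma$ are the pieces of this set on which $lR^{-\beta}\le\xi_1<(l+1)R^{-\beta}$, for integers $0\le l<R^\beta$. Define $f_\gamma$ by $\widehat{f_\gamma}=1_\gamma\widehat f$.

\begin{theorem}\label{main}
Let $\frac13\le\beta\le2$, $2\le p<\infty$, and $\e>0$. Every Schwartz function $f$ with $\supp\widehat f\subset\mathcal M^3(R^\beta,R)$ satisfies
\[
\|f\|_{L^p(\R^3)}^p\le C_{\e,p,\beta}R^\e\big(R^{\beta(\frac p2-1)}+R^{\beta(p-4)-1}\big)\sum_\gamma\|f_\gamma\|_{L^p(\R^3)}^p .
\]
\end{theorem}

The range $\frac13\le\beta\le1$ is the main theorem of \cite{GM}; the case $\beta=\frac12$ is essentially due to Jung \cite{Ju}. The range $1<\beta\le2$ was proved by a separate argument in \cite{MO}, and comes here at no extra cost. What is new is the proof. Apart from textbook facts, its only input is the decoupling theorem of Bourgain and Demeter for the parabola (Theorem \ref{BD} below). In particular, canonical decoupling for the moment curve is not assumed.

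The only earlier proof we know for the whole range $\frac13\le\beta\le1$ is that of \cite{GM}. It rests on small cap decoupling for the cone, which in turn comes from the amplitude dependent wave envelope estimates of \cite{GMcone}. It also pigeonholes wave packets, prunes them at every scale, undoes the pruning, and uses different high frequency estimates in three ranges of scales. The recent extension to higher dimensions by Jeong and Oh \cite{JO} builds on \cite{GMcone} and on pruning as well. Three changes remove this machinery.
\begin{enumerate}
\item Instead of pruning $f$, we apply a concave function to the terms of its square function. The low lemma survives by Jensen's inequality, and $f$ is never altered.
\item A single $L^4$ high lemma serves at all scales. It follows from decoupling for the parabola and H\"older's inequality, and it takes the place of the small cap theorem for the cone.
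\item We work with canonical blocks and measure superlevel sets in a slab of thickness $R$. Neither $\beta$ nor $p$ appears until the last subsection.
\end{enumerate}

Several ideas are borrowed. The high/low scheme is that of Guth, Maldague, and Wang \cite{GMW}. The amplitude threshold, the use of a local trilinear estimate, and the observation that the high frequencies lie near a cone are all in \cite{GM}, where the idea of decoupling the high part is credited to Hong Wang. Slabs and unpruned square functions are used for $\beta\ge1$ in \cite{MO}. The inequality at the heart of our high lemma, which we prove in full, is a weighted form of refined decoupling \cite{GIOW} in its version for the cone \cite{G6}. See \cite{CLPY} for another weighted formulation and \cite{GGM} for a related $L^4$ incidence bound. Approximating the cone by cylinders is a device of Pramanik and Seeger \cite{PS}, and the broad/narrow reduction is due to Bourgain and Guth \cite{BG}. Our concave function is a variant of Huber's loss function. It encodes the splitting of a sequence into an $\ell^1$ part and an $\ell^2$ part, as in \cite{MS}.

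Throughout, $0<\e<1$ is fixed and $K$ is a sufficiently large integer depending only on $\e$. The constants in $\lesssim$, $\sim$, and $O(\cdot)$ do not depend on $\e$ or $K$, while those in $\lesssim_\e$ may depend on both. We write $X\lessapprox Y$ for $X\lesssim_\e N^{O(\e)}Y$. In \S\ref{imps} and \S\ref{last}, all constants may also depend on the exponents in Theorems \ref{sums} and \ref{main}.

After deriving Theorem \ref{sums} in \S\ref{imps} and sketching the argument in \S\ref{idea}, we prove three lemmas in \S\ref{tools}. In \S\ref{weak} we combine them into a superlevel set estimate and deduce Theorem \ref{main}.

\subsection{Application to exponential sums}\label{imps}

\begin{proof}[Theorem \ref{main} implies Theorem \ref{sums}]
Take $R=N^{3-\sigma}$ and $\beta=\frac1{3-\sigma}$, and discard the harmless term $k=N$. Choose a Schwartz function $\phi$ with $|\phi|\gtrsim1$ on $[0,N^3]^2\times N^3H$, with $\|\phi\|_{2s}^{2s}\lesssim N^6R$, and with $\widehat\phi$ supported in $[0,cN^{-3}]^2\times[0,cR^{-1}]$ for a small $c>0$. The terms of $f(y)=\sum_{k<N}a_ke(y\cdot\Gamma(k/N))\phi(y)$ are Fourier supported in distinct small caps. By the substitution $y_j=N^jx_j$ and periodicity in $y_1,y_2$, the integral to be estimated is
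\[
\lesssim N^{-9}\|f\|_{2s}^{2s}\lessapprox N^{-9}\big(N^{s-1}+N^{2s-4}R^{-1}\big)N^7R=N^{s-\sigma}+N^{2s-6}.\qedhere
\]
\end{proof}

\subsection{The idea of the proof of Theorem \ref{main}}\label{idea}

This subsection is only motivation. Let $f$ be a sum of $N=R^\beta$ bounded pieces, and let $f_I$ be the part of $f$ over an interval $I$. To study the set where $|f|>\alpha\gg N^{1/2}$, we take $A$ slightly larger than $N/\alpha$ and consider
\[
g=\sum_{|I|=1/r}\min\big(|f_I|^2,A|f_I|\big).
\]
Where $g\lesssim N$, the terms with $|f_I|>A$ add up to much less than $\alpha$, and the other terms have square sum $\lesssim N$. These are the two facts that pruning is meant to supply.

At a point where $|f|>\alpha$, we have $g\gg N$ for $r=1$ and $g\lesssim N$ for $r=N$. At the scale $r$ where the transition happens, $g$ is of size about $N$ and is dominated by its high frequencies. The high lemma bounds the volume of the $r$-cubes on which this occurs. The trilinear estimate shows that the broad part of $\{|f|>\alpha\}$ fills at most a fraction $N^3\alpha^{-6}$ of each such cube. The product of these two bounds is the estimate we need.

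\section{Tools for a high/low argument without pruning}\label{tools}

\subsection{Canonical blocks and decoupling for the parabola}

We use \cite[Theorem 1.1]{BD} in its usual form for boundedly dilated caps.

\begin{theorem}[Bourgain--Demeter]\label{BD}
Let $\Lambda\ge1$ and let $F_0,\dots,F_{m-1}\in L^1(\R^2)$. Suppose that $\widehat{F_j}$ is supported within distance $\Lambda m^{-2}$ of the arc $\{(t,t^2):|t-j/m|\le\Lambda/m\}$. Then for every $\e>0$,
\[
\Big\|\sum_jF_j\Big\|_6^6\le C(\e,\Lambda)\,m^\e\Big(\sum_j\|F_j\|_6^2\Big)^3 .
\]
\end{theorem}

The inequality is unaffected by affine changes of the frequency variable. By Fubini's theorem and Minkowski's inequality, it also holds for functions on $\R^3$ whose Fourier supports project into the stated sets.

Let $\I_k$ consist of the intervals $[jK^{-k},(j+1)K^{-k}]$, $0\le j<K^k$. For $I=[t,t+\delta]\subset[0,1]$, define
\[
L_I=\begin{pmatrix}\delta&0&0\\2t\delta&\delta^2&0\\3t^2\delta&3t\delta^2&\delta^3\end{pmatrix},\qquad T_I\eta=\Gamma(t)+L_I\eta,\qquad\theta_I=T_I\big(B(0,1000)\big),\qquad|x|_I=|L_I^Tx|.
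\]
Then $T_I\Gamma(s)=\Gamma(t+\delta s)$. The set $\theta_I$ is a canonical $\delta\times\delta^2\times\delta^3$ block, and $\{|x|_I\le1\}$ is the dual plank. For $I\subset J$, let $I/J$ be the image of $I$ under the increasing affine map of $J$ onto $[0,1]$. We have $T_I=T_JT_{I/J}$, $L_I=L_JL_{I/J}$, and $\|L_I\|\le5|I|$. It follows that $\theta_I\subset\theta_J$ when $I\subset J$ and $|I|\le|J|/K$. We also have
\begin{equation}\label{norms}
|x|_I\le5\frac{|I|}{|J|}|x|_J\quad(I\subset J),\qquad|x|_{[0,1]}=|x|,\qquad|se_1|_I=|I||s|,\qquad|x|_I\ge|I|^3|x_3|.
\end{equation}

\begin{definition}
Let $N=K^n$. A family $(f_I)_{I\in\I_n}$ in $L^1(\R^3)$ is \emph{admissible} if $\supp\widehat{f_I}\subset\theta_I$ and $\|f_I\|_\infty\le1$ for all $I$. Its \emph{mass} is
\[
\mu=\sum_{I\in\I_n}\sup_{x_3}\|f_I(\cdot,x_3)\|_{L^6(\R^2)}^6 .
\]
For $J\in\I_k$ with $k\le n$, we put $f_J=\sum_{I\in\I_n,\,I\subset J}f_I$, and we write $f=f_{[0,1]}$.
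\end{definition}

Fix an admissible family. Each $f_J$ is Fourier supported in $\theta_J$. The slice $f_I(\cdot,x_3)$ is Fourier supported in the projection of $\theta_I$ to the $\xi'$-plane. As $L_J$ is lower triangular, $T_J^{-1}$ induces an affine map of this plane, which sends the projection of $\theta_I$ to that of $\theta_{I/J}$. So Theorem \ref{BD}, with $m=NK^{-k}$, and H\"older's inequality give
\begin{equation}\label{slices}
\sum_{J\in\I_k}\sup_{x_3}\|f_J(\cdot,x_3)\|_{L^6(\R^2)}^6\lessapprox(NK^{-k})^2\mu\qquad(0\le k\le n).
\end{equation}

\subsection{Truncated square functions and their low frequency parts}

For $I\in\I_k$, $0\le k\le n$, let
\[
\omega_I(x)=|I|^6(1+|x|_I)^{-6},\qquad w_I=|f_I|^2*\omega_I .
\]
Since $\det L_I=|I|^6$, we have $\int\omega_I\sim1$. Moreover
\begin{equation}\label{locconst}
|f_I|^2\lesssim w_I\lesssim(N|I|)^2,\qquad w_I(x+y)\le(1+|y|_I)^6w_I(x).
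\end{equation}
For the first inequality, write $f_I=f_I*\varphi$ with $\widehat\varphi=1$ on $\theta_I$ and $|\varphi|\lesssim\omega_I$, and use Cauchy--Schwarz. The second holds because $|f_I|\le N|I|$, and the third is inherited from $\omega_I$.

\begin{definition}
Given $A>0$, let $\Phi(w)=\min(w,A\sqrt w)$ and
\[
g_k=\sum_{I\in\I_k}\Phi(w_I)\qquad(0\le k\le n).
\]
\end{definition}

The function $\Phi$ is increasing and concave on $[0,\infty)$, with $\Phi(0)=0$. Hence it is subadditive, and $\Phi(Cw)\le C\Phi(w)$ for $C\ge1$. By \eqref{norms} and \eqref{locconst}, the functions $w_I$, $I\in\I_k$, and $g_k$ vary by at most an absolute factor on any cube of side at most $K^k$.

Fix a probability density $\nu$ on $\R$ with $\nu(s)\sim(1+|s|)^{-10}$ and $\supp\widehat\nu\subset[-1,1]$. (Convolve $(1+|s|)^{-10}$ with a nonnegative Schwartz function having this Fourier support, and normalize.) We average in the first variable only:
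\[
\E_kF(x)=\int_\R F(x-K^kse_1)\nu(s)\,ds .
\]

\begin{lemma}[Low lemma]\label{low}
For $0\le k<n$ we have $\E_{k+1}g_k\lesssim g_{k+1}$, uniformly in $A$.
\end{lemma}

\begin{proof}
Fix $J\in\I_k$, and let $I,I'$ range over its subintervals in $\I_{k+1}$. We first check that
\[
\omega_I*\omega_J(x)=\int\omega_I(x-y)\omega_J(y)\,dy\lesssim\omega_I(x).
\]
If $|y|_I\le\frac12(1+|x|_I)$, then $\omega_I(x-y)\le2^6\omega_I(x)$. Otherwise $|y|_J\ge\frac K{10}(1+|x|_I)$ by \eqref{norms}, so $\omega_J(y)\le10^6\omega_I(x)$. In either region the remaining factor has integral $O(1)$.

The operator $\E_{k+1}$ removes all frequencies with $|\xi_1|>K^{-k-1}$. So for each $I$ there are only $O(1)$ intervals $I'$ with $\E_{k+1}(f_I\overline{f_{I'}})\not\equiv0$. Using $2|f_If_{I'}|\le|f_I|^2+|f_{I'}|^2$ and then \eqref{locconst} and \eqref{norms}, we get
\[
\E_{k+1}|f_J|^2\lesssim\sum_I\E_{k+1}|f_I|^2\lesssim\sum_I\E_{k+1}w_I\lesssim\sum_Iw_I .
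\]
Convolving with $\omega_J$ gives $\E_{k+1}w_J\lesssim\sum_Iw_I$. By Jensen's inequality and subadditivity,
\[
\E_{k+1}\Phi(w_J)\le\Phi(\E_{k+1}w_J)\lesssim\sum_I\Phi(w_I).
\]
Now sum over $J$.
\end{proof}

\subsection{The high frequency part}

The next lemma concerns arbitrary weights that are roughly constant on planks.

\begin{lemma}[High lemma]\label{high}
There is an absolute constant $C_0$ with the following property. Let $k\ge0$, and let $v_I:\R^3\to[0,\infty)$, $I\in\I_k$, satisfy
\begin{equation}\label{slow}
v_I(x+y)\le(1+|y|_I)^7v_I(x)\qquad\text{for all }x,y.
\end{equation}
Put $v=\sum_Iv_I$ and $\Omega=\{v>C_0\E_{k+1}v\}$. Then
\[
\int_\Omega v^4\lesssim_\e K^{k\e}\sum_{I\in\I_k}\int_{\R^3}v_I^4 .
\]
\end{lemma}

\begin{proof}
Write $\delta=K^{-k}$. By \eqref{slow}, each $v_I$ is either positive everywhere or identically zero. Identically zero terms are omitted from all sums below.

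\smallskip
\noindent\emph{Step 1: removing the low frequencies.} Fix a Schwartz function $\psi\ge0$ with $\int\psi=1$ and $\supp\widehat\psi\subset B(0,1)$. Let $\tilde v_I$ be the convolution of $v_I$ with $\delta^6\psi(L_I^Tx)$. Then $\tilde v_I\sim v_I$ by \eqref{slow}, and $\tilde v_I$ is Fourier supported in $L_IB(0,1)$, where $|\xi_1|\le\delta$.

Fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $|s|\le1$, write $1=\chi_0(Ks)+\sum_{j\ge1}\chi_j(s)$, where the finitely many smooth functions $\chi_j$ depend only on $K$, and each is supported in an interval
\begin{equation}\label{radial}
\{s:|s/a-1|\le K^{-2}\}\qquad\text{with }K^{-1}\le|a|\le1 .
\end{equation}
Decompose $\sum_I\tilde v_I$ using these functions of $s=\xi_1/\delta$ as Fourier multipliers. Since $|\check\chi_0|\lesssim\nu$, the first piece is $O(\E_{k+1}v)$. If $C_0$ is large, the other pieces therefore dominate $v$ on $\Omega$. Fix one $j\ge1$, and let $h_I$ be the result of applying $\chi_j(\xi_1/\delta)$ to $\tilde v_I$. Writing $v^4=v^6v^{-2}$, we see that it suffices to prove
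\begin{equation}\label{refined}
\int\Big|\sum_Ih_I\Big|^6v^{-2}\lesssim_\e K^{k\e}\sum_I\int v_I^4 .
\end{equation}
Note that $|h_I|\lesssim_\e v_I$, by \eqref{slow} and \eqref{norms}.

\smallskip
\noindent\emph{Step 2: setting up an iteration.} We pass to the more slowly varying weights
\[
u_I(x)=\sup_yv_I(x+y)(1+K^{-4}|y|_I)^{-7}.
\]
They satisfy $v_I\le u_I\le K^{28}v_I$ and $u_I(x+y)\le(1+K^{-4}|y|_I)^7u_I(x)$. For $J\in\I_l$ with $l\le k$, put
\[
h_J=\sum_{I\subset J}h_I,\qquad u_J=\sum_{I\subset J}u_I,\qquad X_J=\int|h_J|^6u_J^{-2}.
\]
The left side of \eqref{refined} is $\lesssim_\e X_{[0,1]}$. If $l\ge k-2$, then $J$ contains at most $K^2$ intervals $I$, so $X_J\lesssim_\e\int u_J^4\lesssim_\e\sum_{I\subset J}\int v_I^4$. Thus \eqref{refined} follows by iterating the inequality
\begin{equation}\label{step}
X_J\le K^\e\sum_{J'\in\I_{l+1},\,J'\subset J}X_{J'}\qquad(J\in\I_l,\ l\le k-3).
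\end{equation}

\smallskip
\noindent\emph{Step 3: proof of \eqref{step}.} Let $\lambda=\delta/|J|\le K^{-3}$ and $M=a\lambda L_J$, with $a$ as in \eqref{radial}. Suppose that $I\subset J$, and write $I/J=[s,s+\lambda]$. A frequency of $h_I$ has the form $\xi=L_I\zeta$ with $|\zeta|\le1$ and $|\zeta_1/a-1|\le K^{-2}$. Hence
\begin{equation}\label{cone}
M^{-1}\xi=(a\lambda)^{-1}L_{I/J}\zeta=\frac{\zeta_1}a(1,2s,3s^2)+O\Big(\frac\lambda{|a|}\Big)=(1,2s,3s^2)+O(K^{-2}).
\end{equation}
Let $\phi_z(x)=c\,\psi(K^{-2}M^T(x-z))$, with $c>0$ chosen so that $\int\phi_z^6=1$. Multiplication by $\phi_z$ moves $M^{-1}\xi$ by at most $K^{-2}$. The last two coordinates in \eqref{cone} trace out a parabola, so Theorem \ref{BD} applies with $m=K$ and an absolute $\Lambda$. With $D=C(\e/2,\Lambda)K^{\e/2}$, it gives
\[
\|h_J\phi_z\|_6^6\le D\Big(\sum_{J'}\|h_{J'}\phi_z\|_6^2\Big)^3\le D\,u_J(z)^2\sum_{J'}u_{J'}(z)^{-2}\|h_{J'}\phi_z\|_6^6 .
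\]
The second inequality is H\"older's, together with $\sum_{J'}u_{J'}=u_J$.

By \eqref{norms}, $|y|_I\le5\lambda|y|_J\le5K|M^Ty|$ for all $I\subset J$. So if $u$ is $u_J$ or one of the $u_{J'}$, then $u(x+y)\le(1+|K^{-2}M^Ty|)^7u(x)$ for all $x,y$. Consequently
\[
\int\phi_z(x)^6u(z)^{-2}\,dz\sim u(x)^{-2},
\]
with absolute constants. Dividing the decoupling inequality by $u_J(z)^2$ and integrating in $z$, we obtain $X_J\lesssim D\sum_{J'}X_{J'}$. This implies \eqref{step} when $K$ is large in terms of $\e$.
\end{proof}

\subsection{A local trilinear estimate}

\begin{lemma}\label{tri}
Let $J_1,J_2,J_3\in\I_1$ be pairwise disjoint. Let $1\le j\le n$ and $\mathcal S\subset\I_j$, and put $F_i=\sum_{I\in\mathcal S,\,I\subset J_i}f_I$. If $Q$ is a cube of side at most $K^j$ and $z\in Q$, then
\[
\int_Q|F_1F_2F_3|^2\lesssim_\e K^{3j}\Big(\sum_{I\in\mathcal S}w_I(z)\Big)^3 .
\]
\end{lemma}

\begin{proof}
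The map $(t_1,t_2,t_3)\mapsto\Gamma(t_1)+\Gamma(t_2)+\Gamma(t_3)$ is injective on the compact box $J_1\times J_2\times J_3$, because the first three power sums determine $\{t_1,t_2,t_3\}$. Its Jacobian is a multiple of the Vandermonde determinant and does not vanish there. So the map is bi-Lipschitz, with constants depending only on $K$.

Let $\phi(x)=\phi_0(K^{-j}(x-z))$, where $\phi_0$ is a fixed Schwartz function with $|\phi_0|\ge1$ on $B(0,2)$ and $\supp\widehat{\phi_0}\subset B(0,1)$. For $I_i\in\mathcal S$ with $I_i\subset J_i$ and left endpoint $t_i$, the product $\phi f_{I_1}f_{I_2}f_{I_3}$ is Fourier supported within $O(K^{-j})$ of $\sum_i\Gamma(t_i)$. These supports have overlap $\lesssim_\e1$, so Plancherel's theorem gives
\[
\int_Q|F_1F_2F_3|^2\lesssim_\e\int|\phi|^2\Big(\sum_{I\in\mathcal S}|f_I|^2\Big)^3 .
\]
Finally, $|f_I(x)|^2\lesssim(1+K^{-j}|x-z|)^6w_I(z)$ by \eqref{locconst} and \eqref{norms}.
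\end{proof}

\section{A superlevel set version of Theorem \ref{main}}\label{weak}

Given an admissible family, an interval $H\subset\R$ of any length $R>0$, and $\alpha>0$, let
\[
U_\alpha=\{x\in\R^2\times H:|f(x)|>\alpha\}.
\]

\begin{theorem}\label{level}
Uniformly in the family, in $H$, and in $\alpha$,
\begin{equation}\label{levelbd}
|U_\alpha|\lessapprox\Big(\frac{RN^5}{\alpha^{12}}+\frac{N^3}{\alpha^7}\Big)\mu .
\end{equation}
\end{theorem}

For small $\alpha$ we will use the case $k=0$ of \eqref{slices}, which by Chebyshev's inequality gives
\begin{equation}\label{six}
|U_\alpha|\lessapprox RN^2\alpha^{-6}\mu .
\end{equation}

\subsection{Bounding the broad set}

For $n\ge1$, let $\Br_\alpha$ be the set of $x\in U_\alpha$ for which there are pairwise disjoint $J_1,J_2,J_3\in\I_1$ with $|f_{J_i}(x)|>\alpha/(2K)$ for $i=1,2,3$.

\begin{proposition}\label{broad}
The bound \eqref{levelbd} holds with $\Br_\alpha$ in place of $U_\alpha$.
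\end{proposition}

\begin{proof}
Set
\[
W_k=K^{\e(n+1-k)}N\quad(0\le k\le n),\qquad A=K^2W_0/\alpha,
\]
and use this $A$ to define $\Phi$ and $g_k$. Note that $N\le W_k\le W_0\lessapprox N$. If $\alpha\le A$, then $\alpha^2\lessapprox N$ and \eqref{six} suffices. So assume that $\alpha>A$.

By \eqref{locconst}, we have $g_n\lesssim N$ everywhere and $g_0\gtrsim\Phi(\alpha^2)=K^2W_0$ on $U_\alpha$. As $K$ is large, $g_n\le W_n$ and $g_0>W_0$ on $U_\alpha$. Hence $\Br_\alpha$ is covered by the $n\lessapprox1$ sets
\[
Y_k=\{x\in\Br_\alpha:\ g_k(x)>W_k,\ g_{k+1}(x)\le W_{k+1}\},\qquad0\le k<n.
\]
Fix $k$ with $Y_k\ne\emptyset$. Tile $\R^3$ by axis-parallel cubes of side $r=K^k$, and let $Y^*$ be the union of those that meet $Y_k$.

\smallskip
\noindent\emph{Step 1: the density of $Y_k$ in $Y^*$.} Let $Q$ be a cube of $Y^*$ and pick $z\in Q\cap Y_k$. With $\mathcal S=\{I\in\I_{k+1}:w_I(z)\le A^2\}$, we have
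\[
\sum_{I\in\mathcal S}w_I(z)+A\sum_{I\in\I_{k+1}\setminus\mathcal S}w_I(z)^{1/2}=g_{k+1}(z)\le W_0 .
\]
By \eqref{locconst}, it follows that $\sum_{I\in\I_{k+1}\setminus\mathcal S}|f_I|\lesssim W_0/A=\alpha/K^2$ throughout $Q$. So at each point of $Q\cap Y_k$, one of the at most $K^3$ triples $J_1,J_2,J_3$ satisfies $|F_1|,|F_2|,|F_3|>\alpha/(4K)$, in the notation of Lemma \ref{tri} with $j=k+1$. That lemma gives $\alpha^6|Q\cap Y_k|\lesssim_\e W_0^3|Q|$. Also, Cauchy--Schwarz applied to $F_1(z)$ gives $\alpha^2\lesssim_\e rW_0$. Thus
\begin{equation}\label{density}
|Y_k|\lessapprox N^3\alpha^{-6}|Y^*|\qquad\text{and}\qquad r^{-1}\lessapprox N\alpha^{-2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the volume of $Y^*$.} Both $g_k$ and $g_{k+1}$ are constant on each cube up to an absolute factor. By Lemma \ref{low}, on all of $Y^*$ we therefore have
\begin{equation}\label{dominant}
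g_k\gtrsim W_k=K^\e W_{k+1}\gtrsim K^\e g_{k+1}\gtrsim K^\e\,\E_{k+1}g_k .
\end{equation}
To localize to the slab, let $\kappa(x)=(1+r^{-3}\operatorname{dist}(x_3,H))^{-1}$. Then $\kappa\ge\frac12$ on $Y^*$ and $\int\kappa^4\,dx_3\lesssim R+r^3$. By \eqref{norms} and \eqref{locconst}, the weights $v_I=\kappa\,\Phi(w_I)$, $I\in\I_k$, satisfy \eqref{slow}. Their sum is $\kappa g_k$, and multiplication by $\kappa$ commutes with $\E_{k+1}$. For large $K$, \eqref{dominant} thus places $Y^*$ inside the set $\Omega$ of Lemma \ref{high}, and so
\[
N^4|Y^*|\lessapprox\sum_{I\in\I_k}\int\kappa^4\,\Phi(w_I)^4 .
\]
Since $\Phi(w)$ is at most both $w$ and $A\sqrt w$, and $\sqrt{w_I}\lesssim N/r$,
\[
\Phi(w_I)^4\le\min\big(A^2,A\sqrt{w_I}\big)\,w_I^3\lesssim\min(A^2,AN/r)\,w_I^3 .
\]
By Minkowski's inequality, the integral of $w_I^3$ over any horizontal plane is $\lesssim\sup_{x_3}\|f_I(\cdot,x_3)\|_6^6$. Now \eqref{slices} yields
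\[
N^4|Y^*|\lessapprox(R+r^3)\min\Big(A^2,\frac{AN}r\Big)\frac{N^2}{r^2}\,\mu\le\Big(\frac{RA^2N^2}{r^2}+AN^3\Big)\mu\lessapprox\Big(\frac{RN^6}{\alpha^6}+\frac{N^4}\alpha\Big)\mu ,
\]
where the last step uses $A\lessapprox N/\alpha$ and the second bound in \eqref{density}. Inserting this into the first bound in \eqref{density} completes the proof.
\end{proof}

\subsection{Reduction to the broad set}

\begin{proof}[Proof of Theorem \ref{level}]
Let $D_n$ be the least constant such that $|U_\alpha|\le D_n(RN^5\alpha^{-12}+N^3\alpha^{-7})\mu$ for all admissible families with $N=K^n$, all $H$, and all $\alpha$. When $n=0$, the set $U_\alpha$ is empty unless $\alpha<1$, and $|U_\alpha|\le R\alpha^{-6}\mu$. Hence $D_0\le1$.

Let $n\ge1$ and $x\in U_\alpha\setminus\Br_\alpha$. Any five intervals of $\I_1$ include three pairwise disjoint ones, so at most four $J\in\I_1$ have $|f_J(x)|>\alpha/(2K)$. The others contribute at most $\alpha/2$ to $f(x)$. Therefore $|f_J(x)|>\alpha/8$ for some $J\in\I_1$.

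Fix $J=[t,t+K^{-1}]\in\I_1$, and let $\mu_J$ be the part of the sum defining $\mu$ with $I\subset J$. The formula
\[
f_I(x)=e(x\cdot\Gamma(t))\,\tilde f_{I/J}(L_J^Tx)\qquad(I\in\I_n,\ I\subset J)
\]
defines an admissible family indexed by $\I_{n-1}$. The map $L_J^T$ takes horizontal planes to horizontal planes. It multiplies heights by $K^{-3}$, horizontal areas by $K^{-3}$, and volumes by $K^{-6}$. So the new family has mass $K^{-3}\mu_J$, and
\[
|\{x\in\R^2\times H:|f_J(x)|>\alpha/8\}|\le K^6\cdot8^{12}D_{n-1}\Big(\frac{K^{-3}R\,(N/K)^5}{\alpha^{12}}+\frac{(N/K)^3}{\alpha^7}\Big)K^{-3}\mu_J .
\]
The net powers of $K$ in the two terms are $K^{-5}$ and $K^0$. Summing over $J$ and using Proposition \ref{broad}, we get $D_n\le8^{12}D_{n-1}+C_\e N^{O(\e)}$. Since we may assume that $8^{12}\le K^\e$, iteration gives $D_n\lessapprox1$.
\end{proof}

\subsection{Deduction of Theorem \ref{main} from Theorem \ref{level}}\label{last}

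Choose $N=K^n$ with $N\le R^\beta<KN$, and let $\rho=\min(R,N^3)$. Then
\[
N^{1/\beta}\le\rho\le R\le K^3N^{1/\beta}.
\]
For $I=[t,t+N^{-1}]\in\I_n$ and $\xi=T_I\eta$, direct calculation gives
\begin{equation}\label{coords}
\xi_1=t+N^{-1}\eta_1,\qquad\xi_2-\xi_1^2=N^{-2}(\eta_2-\eta_1^2),\qquad\xi_3-q(\xi')=N^{-3}(\eta_3-q(\eta')).
\end{equation}
Fix $\chi\in C_c^\infty((-6,6)^2)$ equal to $1$ on $[-5,5]^2$, and $b\in C_c^\infty((-1,1))$ with $\int b=1$. Define $P_I$ by
\[
\widehat{P_I}(T_I\eta)=N^3\chi(\eta')\,b(\eta_3-q(\eta')).
\]
Then $\supp\widehat{P_I}\subset\theta_I$, and $|P_I(x)|=N^{-3}|P(L_I^Tx)|$ for a fixed Schwartz function $P$. In particular,
\begin{equation}\label{kernel}
\sup_{x_3}\|P_I(\cdot,x_3)\|_{L^1(\R^2)}\lesssim1 .
\end{equation}
For a family $G=(G_I)_{I\in\I_n}$ of functions on $\R^2$, let
\[
\mathcal TG(x)=\sum_{I\in\I_n}\int_{\R^2}G_I(y')P_I(x'-y',x_3)\,dy'.
\]

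\begin{proposition}\label{slab}
For $2\le p<\infty$ and every interval $H$ of length $\rho$,
\[
\int_{\R^2\times H}|\mathcal TG|^p\lessapprox\big(\rho N^{\frac p2-1}+N^{p-4}\big)\sum_I\|G_I\|_{L^p(\R^2)}^p .
\]
\end{proposition}

\begin{proof}
View $\mathcal T$ as an operator from $L^p(\I_n\times\R^2)$ to $L^p(\R^2\times H)$. By \eqref{kernel}, its norm is $\lesssim N$ for $p=\infty$. Its norm is $\lesssim\rho^{1/2}$ for $p=2$, because on each horizontal plane the summands have boundedly overlapping Fourier supports.

Let $p_c=6+2/\beta\in[7,12]$, so that $\rho N^{p_c/2-1}$ and $N^{p_c-4}$ agree up to a factor $K^3$. Suppose that $G$ is the indicator function of a set $Z\subset\I_n\times\R^2$ of finite measure. By \eqref{kernel} and Young's inequality, the summands of $\mathcal TG$, divided by an absolute constant, form an admissible family of mass $\lesssim|Z|$. For this family, $U_\alpha$ is empty if $\alpha>N$. For $N^{1/2}\le\alpha\le N$, Theorem \ref{level} gives
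\[
\alpha^{p_c}|U_\alpha|\lessapprox\big(\rho N^5\alpha^{p_c-12}+N^3\alpha^{p_c-7}\big)|Z|\le\big(\rho N^{p_c/2-1}+N^{p_c-4}\big)|Z| .
\]
For $\alpha<N^{1/2}$, the same final bound follows from \eqref{six}. Thus $\mathcal T$ is of restricted weak type $(p_c,p_c)$, with a constant that is both $\lessapprox\rho^{1/p_c}N^{1/2-1/p_c}$ and $\lessapprox N^{1-4/p_c}$.

By the Marcinkiewicz interpolation theorem \cite[Theorem 1.4.19]{Gr}, restricted weak type bounds at two exponents imply the strong type bound at each exponent strictly between them, with norm at most a constant times the corresponding geometric mean. So $\mathcal T$ has norm $\lessapprox\rho^{1/p}N^{1/2-1/p}$ for $2\le p<p_c$, and $\lessapprox N^{1-4/p}$ for $p>p_c$. The case $p=p_c$ follows by interpolating between $p_c-\e$ and $p_c+\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now let $f$ be as in Theorem \ref{main}. For $I=[t,t+N^{-1}]\in\I_n$, let $f^I$ be the sum of those $f_\gamma$ whose index $l$ satisfies $t\le lR^{-\beta}<t+N^{-1}$. Each $f^I$ has at most $K$ terms, and $f=\sum_If^I$. By \eqref{coords}, on the support of $\widehat{f^I}$ we have $0\le\eta_1\le2$, $|\eta_2|\le5$, and $|\xi_3-q(\xi')|\le\rho^{-1}$.

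Fix a Schwartz function $\zeta$ on $\R$ with $\widehat\zeta=1$ on $[-2,2]$, and put $\zeta_\rho(x_3)=\rho^{-1}\zeta(x_3/\rho)$. The Fourier transform of $\zeta_\rho(x_3)P_I(x)$ at $\xi=T_I\eta$ is
\[
\chi(\eta')\int b(s)\,\widehat\zeta\big(\rho(\xi_3-q(\xi'))-\rho N^{-3}s\big)\,ds .
\]
Since $\rho\le N^3$, this equals $1$ on the support of $\widehat{f^I}$. Hence $f^I=f^I*(\zeta_\rho P_I)$. In terms of the slices $G^y=(f^I(\cdot,y))_{I\in\I_n}$, this says that
\[
f(x)=\int_\R\zeta_\rho(x_3-y)\,\mathcal TG^y(x',x_3-y)\,dy .
\]
Apply H\"older's inequality in $y$ and integrate in $x$. Then use Proposition \ref{slab} on each interval $H=[j\rho,(j+1)\rho]$, $j\in\mathbb Z$, where $|\zeta_\rho|\lesssim\rho^{-1}(1+|j|)^{-2}$. The result is
\[
\|f\|_p^p\lesssim\int_\R\int_{\R^3}|\zeta_\rho(x_3)|\,|\mathcal TG^y(x)|^p\,dx\,dy\lessapprox\big(N^{\frac p2-1}+\rho^{-1}N^{p-4}\big)\sum_I\|f^I\|_p^p .
\]
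Finally, $\sum_I\|f^I\|_p^p\le K^{p-1}\sum_\gamma\|f_\gamma\|_p^p$, while $N$ and $\rho$ are within a factor $K^3$ of $R^\beta$ and $R$, respectively. As $\e$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
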